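\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\ep\varepsilon
\newcommand\de\delta
\newcommand\x{{\bar X}}
\newcommand\rx{{\R[\x]}}
\newcommand\gp{g^{\mathrm{pr}}}
\newcommand\gn{g^{(N)}}
\newcommand\gd{g^{\downarrow}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Optimal degree bounds on gradient tentacles]
{Gradient tentacles for all polynomials and sums of squares certificates of
optimal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{global optimization, gradient tentacle, preorder, sum of squares,
degree bound}
\subjclass{Primary 13J30, 90C26; Secondary 14P10, 41A17, 90C22}

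\begin{abstract}
Schweighofer certified the nonnegativity of a real polynomial $f$ by identities
$f+\ep=s+tg$, where $s,t$ are sums of squares and $g$ defines a gradient
tentacle of $f$. For his principal tentacle, he assumed that $f$ is bounded
from below and has only isolated singularities at infinity (or that the
tentacle is compact). His proof gives no bound on the degrees.

We introduce a tentacle, again defined by one inequality of degree at most
$2\deg f$, that needs no hypothesis on $f$. For the principal tentacle, we
replace the condition on complex singularities by a weaker real one. For these
tentacles and for the higher ones, we show that degree
$O(\ep^{-1/2}\log(1/\ep))$ suffices. The $k$-th semidefinite relaxation
therefore has error $O((\log k)^2/k^2)$, whether or not the infimum is
attained. This is optimal for each of the tentacles in every dimension
$n\ge3$.
\end{abstract}

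\maketitle

\section{Introduction}

We write $\N:=\{1,2,\dots\}$ and let $\rx$ be the ring of real polynomials in
$\x=(X_1,\dots,X_n)$. For a vector $U$ of polynomials, $\|U\|^2$ is the sum of
the squares of its entries. We abbreviate $\rho:=1+\|\x\|^2$ and
$S(g):=\{x\in\R^n\mid g(x)\ge0\}$.

\subsection{The problem}

Let $f\in\rx$ have degree $d\ge1$ and homogeneous parts $f_0,\dots,f_d$. We
want to approximate
$$f^*:=\inf\{f(x)\mid x\in\R^n\}\in\R\cup\{-\infty\}$$
from below. Suppose that $f$ has the same infimum on $S(g)$ as on $\R^n$. Then
an identity
\begin{equation}\label{cert}
f+\ep=s+tg\qquad(s,t\text{ sums of squares in }\rx)
\end{equation}
proves that $f^*\ge-\ep$. We call it a \emph{certificate} of \emph{degree}
$\max\{\deg s,\deg t\}$. Searching for a certificate of given degree is a
semidefinite program (SDP). Two questions arise. Which $g$, written down
directly from $f$, admit certificates for all $\ep>0$ when $f\ge0$? And how
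fast must the degree grow as $\ep\to0$?

\subsection{``Gradient tentacle'' method by Schweighofer \cite{s}}

Nie, Demmel and Sturmfels \cite{nds} work modulo the gradient ideal, which can
give a wrong value if $f^*$ is not attained. Schweighofer therefore introduced
the \emph{principal gradient tentacle} $S(\gp)$ and the \emph{higher gradient
tentacles} $S(\gn)$, where
$$\gp:=1-\|\nabla f\|^2\|\x\|^2,\qquad
  \gn:=1-\|\nabla f\|^{2N}\rho^{N+1}\quad(N\in\N).$$
Let $f$ be bounded from below. His main result \cite[Theorem 25]{s} says that
$f\ge0$ if and only if \eqref{cert} is solvable with $g=\gp$ for all $\ep>0$,
provided that $S(\gp)$ is compact or $f$ has \emph{only isolated singularities
at infinity}. The latter means that $\nabla f_d=0$, $f_{d-1}=0$ has finitely
many solutions in $\mathbb P^{n-1}(\C)$. For $g=\gn$ this proviso is not needed,
but $N$ must be large depending on $f$ \cite[Theorem 46]{s}. Both results come
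from a representation theorem \cite[Theorem 9]{s} that rests on the theory of
iterated rings of bounded elements \cite{sr} and carries no degree bound.

\subsection{``Tangency variety'' method by H\`a and Ph\d am \cite{hp}}

H\`a and Ph\d am avoid hypotheses at infinity by using the points where a level
set of $f$ is tangent to a sphere around the origin. Their certificates involve
one inequality and $\binom n2$ equations, each with its own multiplier. Guo,
Safey El Din and Zhi \cite{gsz} use polar varieties instead. We know of no
convergence rate for these methods or for gradient tentacles when $f^*$ is not
attained.

\subsection{Known degree bounds}

On \emph{compact} sets, the degree question has recently been settled.
Improving on a series of bounds (see \cite{hvz}), Blomenhofer et al.\ \cite{b}
announced, with proofs in Lean, that the worst-case degree in Schm\"udgen's
theorem has order $\ep^{-1/2}\log(1/\ep)$. Zhao and Gan \cite{zg} proved the
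same order for archimedean quadratic modules with at most two inequality
generators. The bounds of \cite{mm,kms} apply to unbounded sets, but they
concern certificates with denominators or with a nonconstant perturbation of
$f$.

\subsection{Our results}

The \emph{descent tentacle} of $f$ is the set $S(\gd)$, where
$$\gd:=-\langle\x,\nabla f\rangle-\sum_{i<j}
\Big(X_i\frac{\partial f}{\partial X_j}-X_j\frac{\partial f}{\partial X_i}
\Big)^2.$$
Like $\gp$, this polynomial has degree at most $2d$ and depends only on
$\nabla f$. A \emph{direction at infinity} of a set $S\subseteq\R^n$ is a limit
of $x_k/\|x_k\|$ with $x_k\in S$ and $\|x_k\|\to\infty$.

\begin{theorem}\label{main}
Let $f\in\rx$, and suppose that we are in one of the following cases.
\begin{enumerate}[(a)]
\item $g=\gd$, and $f$ is arbitrary.
\item $g=\gp$, $f$ is bounded from below, and $S(g)$ has finitely many
directions at infinity. The last condition holds if $f_d$ has finitely many
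zeros in $\mathbb P^{n-1}(\R)$.
\item $g=\gn$, $f$ is bounded from below, and $N$ is sufficiently large. Any
$N$ will do if $f$ attains its infimum.
\end{enumerate}
Then the following are equivalent.
\begin{enumerate}[(i)]
\item $f\ge0$ on $\R^n$.
\item $f\ge0$ on $S(g)$.
\item A certificate \eqref{cert} exists for every $\ep>0$.
\item There is $C>0$ such that, for all $0<\ep\le\frac12$, there is a
certificate \eqref{cert} of degree at most $C\ep^{-1/2}\log(1/\ep)$.
\end{enumerate}
\end{theorem}

Case (b) contains \cite[Theorem 25]{s}, and its hypothesis is strictly weaker
for $n\ge3$ (Remark \ref{weaker}). The bound in (iv) is best possible. This
does not follow from the lower bounds for compact sets, since here $f$ has to
be globally nonnegative and $g$ is dictated by $f$.

\begin{theorem}\label{sharp}
Let $n\ge3$. In each of the cases (a), (b), (c), there are $f\in\rx$ with
$f^*=0$ and $c>0$ such that, for all small $\ep>0$, every certificate
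\eqref{cert} has degree at least $c\,\ep^{-1/2}\log(1/\ep)$. A single $f$ with
only isolated singularities at infinity serves for $\gp$ and for all $\gn$.

For $n=2$, the same holds in the cases (b) and (c) with the lower bound
$c\,\ep^{-1/2}$.
\end{theorem}

For $n=1$, nonnegative polynomials are sums of squares and one can take $t=0$.

\subsection{Contents of the article}

Section \ref{sossection} gives a short proof of \cite[Theorem 9]{s} together
with a degree bound. We verify its hypotheses for the principal and higher
tentacles in Section \ref{prsection}, and for the descent tentacle in Section
\ref{descsection}, where we also derive the convergence rate of the SDPs.
Theorem \ref{sharp} is proved in Section \ref{lowsection}. Section
\ref{conclusion} says what remains undecided.

\section{The sums of squares representation}\label{sossection}

In this section, we fix $g_1,\dots,g_m\in\rx$ and put
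$S:=S(g_1)\cap\dots\cap S(g_m)$. The preordering $T$ generated by the $g_i$
consists of the polynomials
\begin{equation}\label{preorder}
\sum_{\alpha\in\{0,1\}^m}s_\alpha g_1^{\alpha_1}\cdots g_m^{\alpha_m}
\qquad(s_\alpha\text{ sums of squares}).
\end{equation}
An \emph{asymptotic value} of $f$ on $S$ is a finite limit of $f(x_k)$ with
$x_k\in S$ and $\|x_k\|\to\infty$.

We use the Positivstellensatz of Krivine and Stengle
\cite[Corollary 4.4.3]{bcr}. If $a\in\rx$ is positive on $S$, then $pa\in1+T$
for some $p\in T$. If $a$ is nonnegative on $S$, then $pa\in a^{2b}+T$ for some
$p\in T$ and some integer $b\ge0$. We also use that, for every $p\in\rx$,
\begin{equation}\label{dominate}
D\rho^l-p\text{ is a sum of squares for all large $D$ and $l$.}
\end{equation}
Indeed, $2(\rho^l\pm a)=(\rho^l-1)+(\rho^l-a^2)+(1\pm a)^2$ is a sum of squares
for each monomial $a$ of degree at most $l$.

The next lemma can be deduced from \cite[Corollaries 3.7 and 4.17]{sr}. We give
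a direct proof. Up to \eqref{bw}, it follows the argument of Berr and
W\"ormann \cite{bw} for compact sets.

\begin{lemma}\label{bounded}
Let $h\in\rx$ satisfy $h(x)\to0$ as $\|x\|\to\infty$ in $S$. Then
$C_0-h^e\rho\in T$ for some $C_0>0$ and some even $e\ge2$.
\end{lemma}

\begin{proof}
The function $r\mapsto\sup\{|h(x)|\mid x\in S,\ \|x\|\ge r\}$, with
$\sup\emptyset:=0$, is semialgebraic and tends to $0$. It is therefore
$O(r^{-1/N})$ for some $N\in\N$. Hence the sum of squares $v:=h^{2N}\rho$
satisfies $v<B$ on $S$ for some $B>0$. Choose $p,p'\in T$ with $p'(B-v)=1+p$.
Then
$$(1+p)(B-v)=p'(B-v)^2\in T.$$
Choose $D>0$ and an odd $l$ such that $D\rho^l-(1+p)$ is a sum of squares.
Multiplying the last display by $\sum_{i=0}^lB^iv^{l-i}$ and adding $pv^{l+1}$
gives $B^{l+1}(1+p)-v^{l+1}\in T$. With $E:=DB^{l+1}$, we get
\begin{equation}\label{bw}
E\rho^l-v^{l+1}\in T.
\end{equation}
Put $e:=2N(l+1)$ and $w:=h^e\rho$, so that $v^{l+1}=w\rho^l$. Multiplication by
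the square $h^{el}$ turns \eqref{bw} into a relation in $w$ alone:
$$Ew^l-w^{l+1}\in T.$$
As $l+1$ is even, the univariate polynomial $Z^{l+1}-EZ^l-Z+C_0$ is nonnegative
for large $C_0$, hence a sum of squares. Substituting $w$ for $Z$ and adding
yields $C_0-w\in T$.
\end{proof}

For compact $S$, the following theorem is the upper bound of \cite{b}.
Chebyshev polynomials were applied to Positivstellensatz identities in the
archimedean case in \cite{zg}; see also Stengle's analysis of a univariate
example \cite{ste}. Our argument needs only $f$ and one multiplier to be
bounded, not the variables.

\begin{theorem}\label{rep}
Let $f\in\rx$ be nonnegative and bounded on $S$, with finitely many asymptotic
values on $S$. Then there is $C>0$ such that, for all $0<\ep\le\frac12$, the
polynomial $f+\ep$ has a representation \eqref{preorder} with
$\deg s_\alpha\le C\ep^{-1/2}\log(1/\ep)$ for all $\alpha$.
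\end{theorem}

\begin{proof}
We first construct some elements of $T$ that do not depend on $\ep$. Let
$H:=Z\prod_y(Z-y)\in\R[Z]$, where $y$ runs over the asymptotic values. All
roots of $H$ are real and nonnegative. Since $f$ is bounded on $S$, every
sequence tending to infinity in $S$ has a subsequence along which $f$ tends to
a root of $H$. So Lemma \ref{bounded} applies to $h:=H(f)$ and gives
$C_0-w\in T$ with $w=h^e\rho$. In particular, $C_0-h^e\in T$. For large
$M\ge1$, the polynomial $H^e-Z+M-C_0$ is a sum of squares in $\R[Z]$, whence
\begin{equation}\label{upper}
M-f\in T.
\end{equation}

Choose $p\in T$ and $b$ with $pf-f^{2b}\in T$, and then $D,l\ge1$ as in
\eqref{dominate}. Put
$$K:=DC_0^l,\qquad P:=h^{el}p/K,\qquad \omega:=Z^{2b}H^{el}/K.$$
Since $K(1-P)=D(C_0^l-w^l)+h^{el}(D\rho^l-p)$, we have
\begin{equation}\label{three}
P\in T,\qquad 1-P\in T,\qquad Pf-\omega(f)\in T.
\end{equation}
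The polynomial $\omega$ is a square of some degree $\nu\ge2$. By the location
of its roots, $\omega(z)\ge|z|^\nu/K$ for $z\le0$.

Now let $\ep$ be given, and put $\sigma:=\mathrm{Ch}_j(1-2Z/M)^2$, where
$\mathrm{Ch}_j$ is the $j$-th Chebyshev polynomial. Then $0\le\sigma\le1$ on
$[0,M]$, and
$$\sigma(z)\ge\tfrac14\big(1+2\sqrt{\ep/M}\big)^{2j}\qquad(z\le-\ep).$$
For a suitable $j=O(\ep^{-1/2}\log(1/\ep))$, the right-hand side is at least
$K\ep^{1-\nu}$. Then $\sigma(z)\omega(z)\ge|z|$ for $z\le-\ep$. Consider
$$A:=Z+\ep+\sigma\omega\qquad\text{and}\qquad B:=A-Z\sigma.$$
We have just seen that $A\ge0$ on $\R$. Moreover, $B\ge A$ on $(-\infty,0]$ and
$B\ge Z(1-\sigma)\ge0$ on $[0,M]$. Being nonnegative on $(-\infty,M]$, both $A$
and $B$ have the form $\sigma_0+(M-Z)\sigma_1$ with sums of squares
$\sigma_0,\sigma_1\in\R[Z]$ of degree $O(j)$. The identity
$$f+\ep=\sigma(f)\big(Pf-\omega(f)\big)+(1-P)A(f)+PB(f),$$
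together with \eqref{upper} and \eqref{three}, therefore writes $f+\ep$ as a
combination of finitely many fixed elements of $T$ whose coefficients are sums
of squares of degree $O(j)$.
\end{proof}

If $f$ is positive on $S$ and its asymptotic values are positive as well, we
can apply the theorem to $f-\ep$ for small $\ep$ and get $f\in T$. This is
\cite[Theorem 9]{s}.

\section{The principal and the higher gradient tentacles}\label{prsection}

We recall the following facts about an arbitrary $f\in\rx$.
\begin{enumerate}
\item[(F1)] $f$ is bounded on $S(\gp)$, and hence on its subsets $S(\gn)$
\cite[Lemma 24]{s}.
\item[(F2)] Only finitely many real numbers are limits of $f(x_k)$ with
$\|x_k\|\to\infty$ and $\|x_k\|\|\nabla f(x_k)\|\to0$ \cite[Theorem 3.1]{kos}.
In particular, $f$ has finitely many asymptotic values on each $S(\gn)$.
\item[(F3)] If $f$ is bounded from below, then $f^*$ is the infimum of $f$ on
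$S(\gp)$, and also on $S(\gn)$ for large $N$. The latter holds for all $N$ if
$f^*$ is attained \cite[Theorems 19 and 44]{s}.
\end{enumerate}
These suffice for the higher tentacles. For the principal one, we must still
show that there are finitely many asymptotic values. In \cite{s}, this is
deduced from a theorem of Parusi\'nski on complex polynomials. We use instead a
standard property of real semialgebraic sets \cite[Chapter 4]{yc}.
\begin{enumerate}
\item[(F4)] Let $A\subseteq\R^n$ be a semialgebraic set contained in a ball of
radius $\de$. Then $A$ has at most $K$ connected components, and any two points
of one component are joined in $A$ by a semialgebraic path of length at most
$K\de$. Here $K$ depends only on $n$ and on the number and degrees of the
polynomials describing $A$.
\end{enumerate}

\begin{proposition}\label{directions}
Every direction at infinity of $S(\gp)$ is a zero of $f_d$. If the set $\Theta$
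of these directions is finite, then $f$ has finitely many asymptotic values on
$S(\gp)$.
\end{proposition}

\begin{proof}
Let $x_k\in S(\gp)$ tend to infinity in the direction $\theta$. Then
$\nabla f(x_k)\to0$, so
$\nabla f_d(\theta)=\lim\nabla f(x_k)/\|x_k\|^{d-1}=0$. Euler's identity gives
$f_d(\theta)=0$.

Now let $\Theta$ be finite. For $r,\de>0$ and $\theta\in\Theta$, put
$$A_{r,\de,\theta}:=\{z\in\R^n\mid\|z\|=1,\ \|z-\theta\|\le\de,\
  rz\in S(\gp)\}.$$
Property (F4) holds for all these sets with the same $K$. On each of them, the
gradient of $z\mapsto f(rz)$ has norm at most $1$. So this function varies by
at most $K\de$ on each component.

Let $y_1,\dots,y_J$ be distinct asymptotic values, and choose $\de$ such that
$|y_i-y_j|>(K+2)\de$ for $i\ne j$. Each set
$\{x\in S(\gp)\mid|f(x)-y_i|<\de\}$ is unbounded and semialgebraic. For every
large $r$, it therefore contains a point $rz_i$ with $\|z_i\|=1$. If $r$ is
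large enough, all $z_i$ lie in $\bigcup_{\theta\in\Theta}A_{r,\de,\theta}$. No
two of them lie in the same component of one of these sets. Hence
$J\le K|\Theta|$.
\end{proof}

\begin{remark}\label{weaker}
Let $f$ be bounded from below, so that $d$ is even and $f_d\ge0$. At a real
zero $\theta$ of $f_d$, we have $\nabla f_d(\theta)=0$. Also
$f_{d-1}(\theta)=0$, since otherwise $f$ would have odd degree on the line
$\R\theta$. Thus $f_d$ has finitely many real projective zeros if $f$ has only
isolated singularities at infinity. A compact tentacle has no directions at
infinity. So case (b) of Theorem \ref{main} covers both cases of
\cite[Theorem 25]{s}.

Our condition on $f_d$ passes to the powers $f^j$. For $n\ge3$ and $j\ge2$,
these never have only isolated singularities at infinity. The cube of the
polynomial in Example \ref{exone} thus falls under case (b) but not under
\cite[Theorem 25]{s}: its infimum is not attained, so its tentacle is not
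compact.
\end{remark}

\section{The descent tentacle}\label{descsection}

Put $u:=-\langle\x,\nabla f\rangle$. By Lagrange's identity,
$\gd=u+u^2-\|\x\|^2\|\nabla f\|^2$. Together with the definition of $\gd$, this
gives
\begin{equation}\label{desc}
u\ge0\quad\text{and}\quad\|\x\|^2\|\nabla f\|^2\le u+u^2
\qquad\text{on }S(\gd).
\end{equation}
So the gradient can be large on this tentacle only where $f$ decreases
noticeably in the outward direction. A polynomial that is bounded from below
cannot keep doing so all the way to infinity. The use of minimizers of bounded
norm in part (a) below is in the spirit of \cite{hp}.

\begin{proposition}\label{descent}
Let $f\in\rx$.
\begin{enumerate}[(a)]
\item The infimum of $f$ on $S(\gd)$ is $f^*$, even if $f^*=-\infty$.
\item If $f^*>-\infty$, then $\|x\|\|\nabla f(x)\|\to0$ as $\|x\|\to\infty$ in
$S(\gd)$. Moreover, $f$ is bounded on $S(\gd)$ and has finitely many asymptotic
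values there.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $x$ minimize $f$ on the closed ball of radius $r>0$ around the origin.
Then $\nabla f(x)=-\lambda x$ for some $\lambda\ge0$, so
$\gd(x)=\lambda\|x\|^2\ge0$. Now let $r\to\infty$.

(b) Assume that $\{x\in S(\gd)\mid\|x\|\|\nabla f(x)\|\ge c\}$ is unbounded for
some $c>0$. This semialgebraic set then contains a semialgebraic curve
$\gamma(r)$, defined for large $r$, with $\|\gamma(r)\|=r$. Its Puiseux
expansion at infinity gives $\gamma(r)=r\theta+o(r)$ and
$\gamma'(r)=\theta+o(1)$ for a unit vector $\theta$. Hence
$r\gamma'(r)=\gamma(r)+o(r)$.

Along $\gamma$, we have $c^2\le r^2\|\nabla f\|^2\le u+u^2$ and $u\ge0$ by
\eqref{desc}. So $u\ge c_1$ for some $c_1>0$, and consequently
$r\|\nabla f\|=O(u)$. It follows that
$$r\,(f\circ\gamma)'(r)=-u+o(r\|\nabla f\|)=-u(1+o(1))\le-c_1/2$$
for large $r$. Integration gives $f(\gamma(r))\to-\infty$, a contradiction.

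This proves the first claim. In particular, $S(\gd)$ is contained in $S(\gp)$
outside a ball. The other claims now follow from (F1) and (F2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The sufficient condition in (b) follows from Proposition \ref{directions}. In
all three cases, the infimum of $f$ on $S(g)$ is $f^*$, by (F3) or Proposition
\ref{descent}(a). So (i) and (ii) are equivalent. Suppose that they hold. Then
$f$ is bounded on $S(g)$ with finitely many asymptotic values. This follows
from Proposition \ref{descent}(b) in case (a), from (F1) and Proposition
\ref{directions} in case (b), and from (F1) and (F2) in case (c). Theorem
\ref{rep} with $m=1$ yields (iv). The implications
(iv)$\implies$(iii)$\implies$(ii) are clear.
\end{proof}

\subsection{Optimization using the tentacles}

As in \cite{s}, the $k$-th SDP relaxation computes
$$f_k^*:=\sup\{a\in\R\mid f-a=s+tg,\ s,t\text{ sums of squares},\
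  \deg t\le2k\}.$$

\begin{corollary}\label{rate}
In each case of Theorem \ref{main}, we have $f_k^*\le f^*$ for all $k$. If
$f^*>-\infty$, then
$$f^*-f_k^*=O\big((\log k)^2/k^2\big)\qquad(k\to\infty).$$
For the polynomials of Theorem \ref{sharp} with $n\ge3$, the error has exactly
this order.
\end{corollary}

\begin{proof}
The first claim holds because $f^*$ is the infimum of $f$ on $S(g)$. Replacing
$f$ by $f-f^*$ does not change $g$. For $\ep=\lambda(\log k)^2/k^2$, we have
$\ep^{-1/2}\log(1/\ep)\sim2k/\sqrt\lambda$. Apply Theorem \ref{main} with a
large constant $\lambda$ and Theorem \ref{sharp} with a small one, noting that
$\deg t\le2k$ forces $\deg s\le2k+O(1)$.
\end{proof}

In particular, the relaxations for the descent tentacle converge to $f^*$ for
\emph{every} polynomial, and one of them is feasible if and only if $f$ is
bounded from below. For $f=X\in\R[X]$, they give $-\infty$, whereas those for
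the principal tentacle converge to $-1$ \cite[Example 32]{s}.

\section{Optimality of the degree bound}\label{lowsection}

We use two classical inequalities for a real univariate polynomial $R$ of
degree at most $k$ (see \cite{be}). Chebyshev's inequality implies
\begin{equation}\label{cheb}
|R(0)|\le\Big(\frac{b+a}{b-a}\Big)^k\max_{[a^2,b^2]}|R|\qquad(0<a<b),
\end{equation}
and Bernstein's inequality implies
\begin{equation}\label{bern}
\max_{[-b/2,b/2]}|R'|\le\frac{2k}b\max_{[-b,b]}|R|\qquad(b>0).
\end{equation}

\subsection{Three or more variables}

We restrict a certificate to a curve $\tau\mapsto(\xi,\eta,\sqrt G)$ in $\C^3$
that depends on a small parameter $\de$. The real part of the curve runs to
infinity inside the tentacle. At $\tau=0$, the curve passes through an almost
real point where $f$ is negative.

Put $y:=\tau^2-\de^2$. Given $G\in\R[\tau,\de]$ and
$\xi,\eta\in y^{-1}\R[\tau,\de]$, we write $\tilde p$ for the result of
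substituting $\xi,\eta,G$ for $X,Y,Z^2$ in $p\in\R[X,Y,Z^2]$. For fixed $\de$,
this is a rational function of $\tau$.

\begin{lemma}\label{lower}
Let $f,g\in\R[X,Y,Z^2]$ with $\tilde f,\tilde g\in\R[\tau,\de]$. Suppose there
is $\tau_0>0$ such that the following hold for all small $\de>0$ and all
$\tau\in[-\tau_0,\tau_0]$.
\begin{enumerate}[(1)]
\item $\tilde f=\kappa y$ with $\frac14\le\kappa\le1$.
\item $\tilde g\ge0$ if $G\ge0$ or $\tau=0$.
\item $G=-\de^6$ if $\tau=0$, and $G\ge\tau^4/2$ if $|\tau|\ge2\de$.
\item Every pole of $\xi$ or $\eta$ is a simple zero of $G$.
\end{enumerate}
Then there is $c>0$ such that, for all small $\ep>0$, every certificate
\eqref{cert} has degree at least $c\,\ep^{-1/2}\log(1/\ep)$.
\end{lemma}

\begin{proof}
Define $\de$ by $\ep=\de^2/8$, and take a certificate of degree $k$. For
$a,b\in\R[X,Y,Z^2]$, averaging over $Z\mapsto\pm Z$ turns $(a+Zb)^2$ into
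$a^2+Z^2b^2$. So we may assume that $s=s_0+Z^2s_1$ and $t=t_0+Z^2t_1$, where
the $s_i,t_i$ are sums of squares of elements of $\R[X,Y,Z^2]$. Then
$$\tilde f+\ep=\alpha+G\beta,\qquad
  \alpha:=\tilde s_0+\tilde g\tilde t_0,\quad
  \beta:=\tilde s_1+\tilde g\tilde t_1.$$
Away from their poles, the $\tilde s_i$ and $\tilde t_i$ are nonnegative for
real $\tau$, whatever the sign of $G$. By condition (2), $\alpha(0)\ge0$ and
\begin{equation}\label{squeeze}
0\le G\beta\le\tilde f+\ep\qquad\text{if $|\tau|\le\tau_0$ and $G>0$.}
\end{equation}
A pole of $\beta$ is one of the points $\pm\de$ and is a simple zero of $G$.
By \eqref{squeeze}, $G\beta$ is bounded on one side of it, so the pole is
simple. Hence $Q:=y\beta$ is a polynomial in $\tau$. Its degree is $O(k+1)$,
uniformly in $\de$.

For $2\de\le|\tau|\le\tau_0$, we have $\tilde f+\ep\le\tau^2$, so condition (3)
and \eqref{squeeze} give $0\le Q\le2$. At $\tau=0$, we have
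$-\de^6\beta(0)\le\tilde f(0)+\ep\le-\de^2/8$, so $|Q(0)|\ge1/(8\de^2)$. Write
the even part of $Q$ as $R(\tau^2)$. Then \eqref{cheb} yields
$$\frac1{16\de^2}\le\Big(\frac{\tau_0+2\de}{\tau_0-2\de}\Big)^{\deg R}.$$
Taking logarithms proves the claim.
\end{proof}

To produce globally nonnegative examples, we put
$$\Phi(\mu,p):=\mu(2-p)+(1+\mu^2)(p-1)^2.$$

\begin{lemma}\label{extend}
Let $\mu,p\in\rx$ with $p\ne0$, and suppose that $\mu>0$ wherever $p>0$. Then
$\Phi(\mu,p)\ge0$ on $\R^n$. At every complex point with $p=1$, the polynomial
$\Phi(\mu,p)$ has the same value and gradient as $\mu/p$.
\end{lemma}

\begin{proof}
Where $0<p\le2$, both summands are nonnegative. Elsewhere, use
$|2-p|\le2(p-1)^2$ and $2|\mu|\le1+\mu^2$. The second claim follows from
$\Phi(\mu,p)-\mu/p=(p-1)^2(1+\mu^2-\mu/p)$.
\end{proof}

In the next two examples, $o(1)$ denotes a polynomial in $\tau,\de$ without
constant term. In both of them, $f$ is even in $Z$, and hence so are $\gp$,
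$\gn$ and $\gd$.

\begin{example}[Principal and higher tentacles]\label{exone}
Let $\mu:=X^2Z^2-X^3Y^2$ and $p:=X\mu$. If $p>0$, then $X>0$ and so $\mu>0$.
Therefore
$$f:=\tfrac12\big(\Phi(\mu,p)+Y^{24}+Z^{24}\big)$$
is nonnegative. It is even positive, as $f(X,0,0)=\frac12$. Since $\Phi(\mu,p)$
has degree $22$, the only singularity at infinity is $(1:0:0)$. Take
$$\xi:=1/y,\qquad\eta:=\tau y,\qquad G:=y(\tau^2+y^2).$$
(The cubic $x_2(x_1^2+x_2^2)$ also underlies the lower bound for compact sets
in \cite[Section 2.2]{b}.) Then $\tilde p=1$. As $\mu/p=1/X$, Lemma
\ref{extend} shows that along the curve
\begin{align*}
f&=\tfrac12(y+\eta^{24}+G^{12})=\tfrac12y(1+o(1)),\\
\|\nabla f\|^2&=\tfrac14(y^4+24^2\eta^{46}+24^2G^{23})=\tfrac14y^4(1+o(1)).
\end{align*}
Both $\|\x\|^2$ and $\rho$ have the form $y^{-2}(1+o(1))$ there. So $\gp$ and
$\gn$ become
$$1-\tfrac14y^2(1+o(1))\qquad\text{and}\qquad1-4^{-N}y^{2N-2}(1+o(1)),$$
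which are positive near $\tau=\de=0$. This gives conditions (1) and (2) of
Lemma \ref{lower}. Condition (3) holds since $y\ge\frac34\tau^2$ for
$|\tau|\ge2\de$, and (4) is clear. Letting $\tau\downarrow\de$, we see that $f$
has infimum $0$ on $\R^n$ and on each of these tentacles.
\end{example}

\begin{example}[Descent tentacle]\label{extwo}
Let
$$q:=(Y+3)(Y+4)^2-X^4Z^2,\qquad p:=X^2q,\qquad\mu:=(Y+3)q.$$
If $p>0$, then $q>0$, hence $Y+3>0$ and $\mu>0$. So $f:=\Phi(\mu,p)$ is
nonnegative. With $a:=\tau+\de$ and $b:=\tau-\de$, take
$$\xi:=1/a,\qquad\eta:=b/a-3,\qquad G:=ab(a+b)^2-a^6.$$
Again $\tilde p=1$. As $\mu/p=(Y+3)/X^2$, we have $f=ab=y$ and
$\nabla f=(-2a^2b,a^2,0)$ along the curve. So $\gd$ becomes
$$ab+3a^2-a^2\big(1+2b(b-3a)\big)^2-Ga^4(1+4b^2)=ab+a^2(2+o(1)).$$
If $G\ge0$, then $ab\ge0$. If $\tau=0$, then $ab=-a^2$. This gives conditions
(1) and (2) of Lemma \ref{lower}. For $|\tau|\ge2\de$, we have
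$G\ge3\tau^4-(3\tau/2)^6$, which gives (3) for small $\tau_0$. The only pole is
$\tau=-\de$, where $G/a=-8\de^3\ne0$, so (4) holds. Letting
$\tau\uparrow-\de$ shows that $f^*=0$.
\end{example}

These examples prove Theorem \ref{sharp} for $n=3$. For $n>3$, add
$X_4^{24}+\dots+X_n^{24}$ to $f$. In Example \ref{exone}, there is still just
one singularity at infinity. Setting the new variables to zero turns a
certificate for the new polynomial and its tentacle into one for the old
polynomial and its tentacle.

\subsection{Two variables}

The Motzkin polynomial $M:=X^4Y^2+X^2Y^4-3X^2Y^2+1$ is nonnegative but not a
sum of squares. The polynomial in the next proposition attains its minimum
$0$. Like every polynomial in two variables, it has only isolated singularities
at infinity. So the proposition completes the proof of Theorem \ref{sharp}.

\begin{proposition}
Let $q\in\R[X,Y]$ be a product of seven pairwise non-proportional real linear
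forms. Let $f:=q^2M$, and let $g$ be $\gp$ or $\gn$. Then there is $c>0$ such
that, for all small $\ep>0$, every certificate \eqref{cert} has degree at least
$c\,\ep^{-1/2}$.
\end{proposition}

\begin{proof}
Otherwise, there is a sequence of certificates of degrees $k\ge1$ with
$k\sqrt\ep\to0$. Write $s=\|V\|^2$ and $t=\|W\|^2$ with vectors of polynomials
$V,W$, and put $U:=(V,W)$. As $q$ divides $\nabla f$, we have $g=1-q^2g_1$ for
a polynomial $g_1$. Thus
$$q^2M+\ep=\|U\|^2-q^2g_1\|W\|^2.$$
On the union $L$ of the seven lines $q=0$, we get $\|U\|^2=\ep$. So $U$ is
constant on each line, and $U=U_0+qU_1$ with $U_0:=U(0)$ and a vector of
polynomials $U_1$. Substituting this shows that $\langle U_0,U_1\rangle=qv$ for
a polynomial $v$, and that
\begin{equation}\label{motzkin}
M=\|U_1\|^2+2v-g_1\|W\|^2.
\end{equation}

For $x\in L\setminus\{0\}$, let $\nu$ be a unit normal to $L$ at $x$. On each
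line, $|\partial_\nu q(x)|$ is a positive constant times $\|x\|^6$. We have
$f=0$ and $g=1$ on $L$, and $\nabla f$ and $\nabla g$ grow polynomially. Hence
there are $c_0>0$ and $l\in\N$, depending only on $f$ and $g$, such that
$f\le1$ and $g\ge\frac12$ on the segment
$$\{x+\tau\nu\mid|\tau|\le b_x\},\qquad b_x:=c_0(1+\|x\|)^{-l}.$$
On this segment, $\|U\|^2\le2(f+\ep)\le4$. By \eqref{bern}, each entry of
$\partial_\nu U(x)=\partial_\nu q(x)U_1(x)$ is at most $4k/b_x$ in absolute
value. Letting $\|x\|\to\infty$, we see that the entries of $U_1$ have degree
at most $l$ on each line of $L$.

Now fix $x$, and consider the polynomial
$$\psi(\tau):=\frac{\langle U_0,U(x+\tau\nu)-U_0\rangle}\tau
  =\frac{(q^2v)(x+\tau\nu)}\tau$$
of degree at most $k$. Since $f=O(\tau^2)$ on the segment, we have
$|\psi(\tau)|\le C\sqrt\ep$ for $\sqrt\ep\le|\tau|\le b_x$, with $C$
independent of the certificate. Let $A$ be the maximum of $|\psi|$ on
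$[-b_x,b_x]$. For small $\ep$, \eqref{bern} gives
$A\le C\sqrt\ep+2kA\sqrt\ep/b_x$, so eventually $A\le2C\sqrt\ep$. Using
\eqref{bern} once more,
$$\partial_\nu q(x)^2\,v(x)=\psi'(0)=O(k\sqrt\ep)\to0.$$
As $\|W(x)\|^2\le\ep$, equation \eqref{motzkin} shows that $\|U_1\|^2\to M$
pointwise on $L\setminus\{0\}$.

Let $E$ be the finite-dimensional space of those restrictions of polynomials to
$L$ that have degree at most $l$ on each line. The entries of $U_1|_L$ lie in
$E$, so $\|U_1\|^2|_L$ has a positive semidefinite Gram matrix with respect to
a fixed basis of $E$. These matrices stay bounded, because finitely many
evaluations at points of $L\setminus\{0\}$ span the dual of $E$. Passing to a
limit, we obtain polynomials $a_i$ with $M=\sum_ia_i^2$ on $L$.

Each $a_i$ has degree at most $3$ on each line. Its homogeneous parts of higher
degree therefore vanish on $L$ and can be dropped. Then $M-\sum_ia_i^2$ has
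degree at most $6$ and vanishes on seven lines. So it is zero, and $M$ is a sum
of squares, a contradiction.
\end{proof}

\section{Conclusions}\label{conclusion}

One inequality of degree at most $2\deg f$ gives convergent sums of squares
relaxations for the infimum of an arbitrary polynomial $f$. For this inequality
and for Schweighofer's tentacles (in the cases of Theorem \ref{main}), the
worst-case error in $n\ge3$ variables has order exactly $(\log k)^2/k^2$. This
is the same order as for Schm\"udgen's theorem on compact sets.

Three limitations remain. First, for $n=2$ we have not decided whether the
logarithm is needed, and we have no lower bound for the descent tentacle.
Second, the constant $C$ depends on $f$ through Positivstellensatz identities
and is not explicit. Third, for the principal tentacle we have weakened the
hypothesis at infinity, but we do not treat the question
\cite[Open Problem 33]{s} of dropping it.

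\end{document}
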